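\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsfonts}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[teor]{Remark}
\title[Stability and Obata holonomy of HKT manifolds]{Stability and Obata holonomy of compact HKT manifolds with trivial canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact HKT manifold with trivial canonical bundle and stable tangent bundle is hyperk\"ahler. More generally, if the composition factors of the Obata connection are polystable for two complex structures, then its holonomy lies in a compact extension of a unipotent group. This applies whenever the holonomy is amenable, and the Alesker--Verbitsky conjecture follows for all these manifolds.
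\end{abstract}

\maketitle

\section{Introduction}
Let $(M^{4n},I,J,K,g)$ be a compact HKT manifold with HKT form $\Omega$, and assume that the canonical bundle of $(M,I)$ is holomorphically trivial. Alesker and Verbitsky conjectured in \cite{AV10} that for every $F\in C^\infty(M)$ the equation
\begin{equation}\label{CY}
(\Omega+\partial\partial_J\phi)^n={\rm e}^{F+c}\,\Omega^n\,,\quad \Omega+\partial\partial_J\phi>0\,,\quad {\sup}_M\phi=0\,,
\end{equation}
has a solution $(\phi,c)\in C^\infty(M)\times\R$. This would produce balanced HKT metrics, which take the place of Ricci-flat K\"ahler metrics \cite{Ver09}. Equation \eqref{CY} was solved by Alesker on flat hyperk\"ahler manifolds \cite{Ale13}, by Dinew and Sroka on hyperk\"ahler manifolds \cite{DS23}, and by Gentili and Vezzoni on locally conformally hyperk\"ahler manifolds \cite{GV26}. Continuous solutions are known in the locally flat case \cite{GTV26}.

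The estimates in \cite{Ale13,DS23,GV26} start from a metric which the Obata connection $D$ preserves up to scale. In general one only knows that ${\rm Hol}(D)\subset SL(n,\mathbb H)$ \cite{Ver07}, a non-compact group for $n\geq2$. This raises a more basic question: which manifolds does the conjecture concern? The standard non-hyperk\"ahler examples, such as the nilmanifolds in \cite{BDV09}, are torus bundles. It is natural to ask whether there are also irreducible ones, similar to Calabi--Yau manifolds with stable tangent bundle.

\medskip
Our first result shows that there are none in this sense. Slope stability is always taken with respect to the Gauduchon metric conformal to $g$. An \emph{induced complex structure} is one of the form $xI+yJ+zK$, with $x^2+y^2+z^2=1$.

\begin{teor}\label{main1}
Let $(M,I,J,K,g)$ be a compact HKT manifold with holomorphically trivial canonical bundle. Assume that the holomorphic tangent bundle is stable for one induced complex structure, or polystable for two non-opposite ones. Then $(I,J,K)$ admits a compatible hyperk\"ahler metric.
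\end{teor}

No K\"ahler metric is assumed to exist, and there is no restriction on the dimension. The real analogue is the theorem of Cheng and Yau that a compact Hessian manifold with parallel volume form admits a flat Riemannian metric \cite{CY82}. They obtain it by solving a Monge--Amp\`ere equation. Here the order is reversed: the rigidity comes first.

Theorem \ref{main1} is a case of a structure theorem which allows torus bundles. A \emph{parallel flag} is a chain $TM=T_0\supsetneq\dots\supsetneq T_m=0$ of $D$-parallel quaternionic subbundles. Its quotients $T_i/T_{i+1}$ are holomorphic bundles for every induced complex structure.

\begin{teor}\label{main2}
On a compact HKT manifold with holomorphically trivial canonical bundle the following are equivalent:
\begin{enumerate}
\item[1.] there are induced complex structures $L$ and $L'\neq\pm L$ and a parallel flag whose quotients are polystable on both $(M,L)$ and $(M,L')$;
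\item[2.] the closure of ${\rm Hol}(D)$ is amenable;
\item[3.] there is a parallel flag whose quotients carry $D$-parallel hyperhermitian metrics.
\end{enumerate}
Moreover, every flag as in 1 has the property in 3.
\end{teor}

Condition 2 holds, for instance, if ${\rm Hol}(D)$ is virtually solvable, or if $D$ is flat and $\pi_1(M)$ is amenable. Condition 3 is what a second-order estimate needs. The estimate also applies to the flow
\begin{equation}\label{flow}
\partial_tg_t=-{\rm Ric}_I(g_t)^+
\end{equation}
of \cite{BGV24,BS26}, where ${\rm Ric}_I^+$ is the $J$-invariant part of the first Chern--Ricci tensor.

\begin{teor}\label{main3}
If one of the conditions in Theorem \ref{main2} holds, then \eqref{CY} is solvable for every $F\in C^\infty(M)$, and the flow \eqref{flow} starting at any HKT metric exists for all positive times.
\end{teor}

We do not prove the Alesker--Verbitsky conjecture in full, because we do not know whether condition 1 always holds. Theorem \ref{main3} reduces the conjecture to this statement about holomorphic bundles.

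\medskip
We now outline the proofs. On a polystable bundle $G$ the Hermitian--Einstein connection differs from $D$ by a $1$-form $a$, and we must show that $a=0$. From $a$ we build a family $B(\xi)$ of closed quaternionic-linear $1$-forms, affine in a vector $\xi\in G$. Their determinants are non-negative and have constant integral, which forces $\det B\equiv1$. Hence $B^{-1}$ is a polynomial in $\xi$. We then compare $B$ with a harmonic form for the second complex structure, and obtain an integral identity whose two sides have different degrees in $\xi$ unless $a=0$.

The first step is modelled on the relation between parallel volume and completeness in affine geometry \cite{Hel79,GH86}. Lemma \ref{HE} adapts Verbitsky's theorem on hyperholomorphic bundles \cite{Ver96}, Lemma \ref{ddbar} belongs to the Hodge theory of \cite{Ver02}, and the gauge fixing in Proposition \ref{harmonic} is the usual formality argument, as in \cite{KV98}. The test function for Theorem \ref{main3} is a variant of the one in \cite{GV26}.

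\medskip
\noindent{\bf Notation.} Manifolds are connected. Since $SL(1,\mathbb H)=Sp(1)$, we assume $n\geq2$. An identity between forms holds \emph{on} a subbundle $V$ if it holds when all arguments lie in $V$.

\section{Preliminaries}
Throughout, $M$ is a compact HKT manifold with holomorphically trivial canonical bundle. Write $TM\otimes\C=E\otimes H$. Here $E$ has rank $2n$, the bundle $H=\C^2$ is trivial, both carry an antilinear map $j$ with $j^2=-1$, and conjugation is $j\otimes j$. The Obata connection is a connection on $E$ commuting with $j$. Each $h\in H\setminus\{0\}$ gives an induced complex structure $L_h$ with $T^{0,1}=E\otimes h$, and $L_{jh}=-L_h$.

A connection on a complex bundle $W$ is \emph{autodual} if its curvature vanishes on $E\otimes h$ for every $h$. The Obata connection is autodual. A \emph{$p$-form} will mean a section of $\Lambda^pE^*$ or of $\Lambda^pE^*\otimes W$. Let $d_h$ be the skew-symmetrization of the covariant derivative in the directions $v\otimes h$. Since $D$ is torsion-free, $d_h$ is the Dolbeault operator of $(M,L_h)$. It is linear in $h$, and for an autodual connection all the $d_h$ anticommute. A form is \emph{closed} if all the $d_h$ annihilate it. When $h$ is fixed and the connection is unitary, we write $\db=d_h$ and $\partial=d_{jh}$.

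For a scalar form put $\psi^j(v_1,\dots,v_p)=\overline{\psi(j^{-1}v_1,\dots,j^{-1}v_p)}$, so that $(d_h\psi)^j=d_{jh}\psi^j$. A $2$-form $\eta$ is \emph{real} if $\eta^j=\eta$, and \emph{semipositive} if in addition $\eta(v,jv)\geq0$. The HKT form $\Omega$ is positive and closed. By \cite[Theorem 2.3]{Ver07} there is a parallel positive $2n$-form $\Theta$, and hence a parallel volume form $dV$. We write $\int\psi=\int_M(\psi/\Theta)\,dV$. Stokes' formula $\int d_h\psi=0$ then holds.

For forms with values in a Hermitian bundle set $\{\chi,\psi\}=\sum_\alpha\chi_\alpha\wedge\psi_\alpha^j$ in a unitary frame. If $\mu$ is a $1$-form, then $\{\mu,\mu\}(v,jv)=|\mu(v)|^2+|\mu(jv)|^2$. For a unitary connection,
\begin{equation}\label{Leibniz}
d_h\{\chi,\psi\}=\{d_h\chi,\psi\}-(-1)^{\deg\chi}\{\chi,d_{jh}\psi\}\,.
\end{equation}
In particular, for every closed $(2n-4)$-form $\Xi$,
\begin{equation}\label{Stokes}
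\int\{\psi,\psi\}\wedge\Xi=0\quad\mbox{if the $2$-form $\psi$ is $d_h$-exact and $d_{jh}$-closed.}
\end{equation}

\begin{lem}\label{HR}
Let $\psi$ be a $2$-form with values in a Hermitian bundle.
\begin{enumerate}
\item[(i)] If $\psi\wedge\Omega^{n-1}=0$ and $\int\{\psi,\psi\}\wedge\Omega^{n-2}=0$, then $\psi=0$.
\item[(ii)] Let $V\subset E$ be a $j$-invariant subbundle of corank $2q$, with $0<q<n$. Let $\eta$ be a semipositive $2$-form whose kernel is $V$ on a dense set. If $\psi=0$ on $V$ and $\int\{\psi,\psi\}\wedge\eta^{q-1}\wedge\Omega^{n-q-1}=0$, then $\psi(Y,\cdot)=0$ for every $Y\in V$.
\end{enumerate}
\end{lem}
\begin{proof}
Splitting the components into real and imaginary parts, we reduce to a real scalar form $\psi$. At a point, $\psi$ is a quaternionic Hermitian matrix $(\psi_{ab})$ in a basis where $\Omega$ is the identity and $\eta$ is diagonal. The integrands have the form
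\[
\sum_{a<b}c_{ab}\left(\psi_{aa}\psi_{bb}-|\psi_{ab}|^2\right).
\]
In (i) the $c_{ab}$ are equal and positive, and $\sum\psi_{aa}=0$. So the sum is a negative multiple of $|\psi|^2$. In (ii), where $\ker\eta=V$, we have $c_{ab}=0$ if neither basis vector lies in $V$, and $c_{ab}>0$ if exactly one does. So the sum is $-\sum c_{ab}|\psi_{ab}|^2$ over the mixed pairs.
\end{proof}

\begin{lem}\label{ddbar}
Let $G$ carry a unitary autodual connection, and let $\chi$ be a $G$-valued $1$-form with $\db\partial\chi=0$. Then $\partial(\chi+\db u)=0$ for some section $u$. The same holds with $\partial$ and $\db$ exchanged.
\end{lem}
\begin{proof}
The operator $Pu=\partial\db u\wedge\Omega^{n-1}/\Theta$ is elliptic. By \eqref{Leibniz},
\begin{equation}\label{energy}
\int\{\partial\db u,w\}\wedge\Xi=\int\{\db u,\db w\}\wedge\Xi=\int\{\partial u,\partial w\}\wedge\Xi
\end{equation}
for every closed $(2n-2)$-form $\Xi$. Hence $P$ is self-adjoint, and its kernel consists of the parallel sections. These are orthogonal to $\partial\chi\wedge\Omega^{n-1}/\Theta$ by Stokes' formula. So we can choose $u$ such that $\psi=\partial(\chi+\db u)$ satisfies $\psi\wedge\Omega^{n-1}=0$. The form $\psi$ is $\partial$-exact and $\db$-closed, and it vanishes by \eqref{Stokes} and Lemma \ref{HR}(i). For the last claim replace $h$ by $jh$.
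\end{proof}

\begin{lem}\label{HE}
Let $W$ carry an autodual connection. If $W$ is polystable on $(M,L_h)$, it has a Hermitian metric $k$ whose Chern connection on $(M,L_h)$ is autodual. If $W$ is stable on $(M,L_h)$, it is polystable for all nearby induced complex structures.
\end{lem}
\begin{proof}
The Chern connection $\nabla$ of any metric has $d^\nabla_h=d_h$ and $d^\nabla_{jh}=d_{jh}-a$, for an ${\rm End}(W)$-valued $1$-form $a$. It is autodual if and only if
\[
R_+:=d^\nabla_hd^\nabla_{jh}+d^\nabla_{jh}d^\nabla_h=-d_ha
\]
vanishes. The endomorphism $R_+\wedge\Omega^{n-1}/\Omega^n$ is a constant multiple of the mean curvature with respect to $g$. The integral $\int\tr R_+\wedge\Omega^{n-1}$ is independent of the metric, so it is a multiple of the degree for the Gauduchon metric conformal to $g$. It vanishes because $\tr R_+$ is $d_h$-exact.

By the theorem of Li and Yau \cite{LY87,LT95}, a polystable bundle of degree zero has a metric $k$ with zero mean curvature, that is, $R_+\wedge\Omega^{n-1}=0$. Unitarity gives $\{R_+,R_+\}=\tr(R_+\wedge R_+)$, which is $d_h$-exact. Thus $R_+=0$ by Lemma \ref{HR}(i).

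Suppose that $W$ is stable, and hence simple. The linearization of the mean curvature at $k$ is a multiple of $P$ acting on Hermitian endomorphisms, with kernel and cokernel $\R\cdot{\rm Id}$. The trace of $R_+\wedge\Omega^{n-1}$ has zero integral for every $h$ and $k$. The implicit function theorem therefore gives metrics with zero mean curvature for nearby $h$, and these imply polystability \cite{LT95}.
\end{proof}

We shall also use real analyticity. A hypercomplex structure is analytic, by the twistor construction, and so are $D$ and its parallel subbundles. On their quotients the metric $k$ of Lemma \ref{HE} satisfies $R_+=0$. Locally it therefore solves the elliptic system $R_+\wedge\Omega_0^{n-1}=0$ for an analytic positive form $\Omega_0$, and it is analytic \cite{Mor58}. The operator $(\partial,\db)$ has injective symbol on $1$-forms, so closed $1$-forms for the Chern connection of $k$ are analytic too.

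Let $V\subset E$ be parallel and $j$-invariant, of corank $2q<2n$. Restriction of forms to $V$ commutes with every $d_h$.

\begin{lem}\label{leaf}
The line bundle $\det(E/V)$ has a positive section which is parallel along $V$. The dual section is a closed positive decomposable $2q$-form $\nu$ with kernel $V$. Moreover, if $u$ is a section of a unitary autodual bundle and $\partial\db u=0$ on $V$, then $\partial u=\db u=0$ on $V$.
\end{lem}
\begin{proof}
Let $\theta$ be the real connection form of $\det(E/V)$ in a positive trivialization, and put $\theta_h=\theta(\cdot\otimes h)$. Autoduality gives $\db\theta_h=0$ and shows that $\partial\theta_h$ is real. By Lemma \ref{ddbar}, after taking real parts, $\partial(\theta_h+\db u)=0$ for a real function $u$. Rescaling the trivialization, we may assume $\partial\theta_h=0$.

The top exterior power of the projection $E\to E/V$ is a closed $\det(E/V)$-valued form. In the trivialization it becomes a scalar form $\nu$ with $\db\nu=-\theta_h\wedge\nu$ and $\partial\nu=-\theta_{h}^j\wedge\nu$. Hence
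\[
\partial\db\nu=-\{\theta_h,\theta_h\}\wedge\nu\,.
\]
Integrating against $\Omega^{n-q-1}$ gives $\theta_h=0$ on $V$, so $\nu$ is closed. The last claim follows from \eqref{energy} with $w=u$ and $\Xi=\nu\wedge\Omega^{n-q-1}$.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}
A parallel flag corresponds to a chain $E=E_0\supsetneq\dots\supsetneq E_m=0$ of parallel $j$-invariant subbundles. Let $G_i=E_i/E_{i+1}$, and let $p_i\colon E_i\to G_i$ be the projection. The identity of $E$ is a closed $E$-valued $1$-form $\kappa$, and therefore $p_i$ is closed on $E_i$ with respect to $D$. We first construct harmonic substitutes for the $p_i$.

\begin{prop}\label{harmonic}
Assume that all the $G_i$ are polystable on $(M,L_h)$, and give them the metrics of Lemma \ref{HE}. Then there are $G_i$-valued $1$-forms $b_i$, closed for the Chern connections, and sections $v_i$ of $G_i$ such that
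\begin{equation}\label{bi}
b_i=p_i+d_hv_i\ \mbox{ on }E_i\,,\qquad b_i=0\ \mbox{ on }E_{i+1}\,.
\end{equation}
On a dense open set each $b_i$ induces an automorphism of $G_i$. On this set the closed semipositive form $\eta_i=\sum_{l<i}\{b_l,b_l\}$ has kernel $E_i$.
\end{prop}
\begin{proof}
Let $\db,\partial$ refer to the Chern connections. In a smooth splitting $E=\bigoplus G_i$, the operator $d_h$ of $D$ is $\db+\beta$, where $\beta_{il}$ is a ${\rm Hom}(G_l,G_i)$-valued $1$-form for $l<i$. Add a trivial line bundle $G_{-1}$, and let $\beta_{i,-1}$ be the components of $\kappa$. The identities $d_h^2=0$ and $d_h\kappa=0$ combine into
\[
\db\beta+\beta\wedge\beta=0\,.
\]

We first arrange that $\partial\beta=0$. Suppose that this holds for the entries with $i-l<s$. If $i-l=s$, the last equation shows that $\db\beta_{il}$ is $\partial$-closed. Lemma \ref{ddbar} gives $u_{il}$ with $\partial(\beta_{il}+\db u_{il})=0$. Conjugating $\db+\beta$ by $1+\sum_{i-l=s}u_{il}$ adds $\db u_{il}$ to these entries and leaves the earlier ones unchanged. After finitely many steps $\partial\beta=0$. The total effect is to change the splitting of $E$, and to replace $\kappa$ by $\kappa+d_hv$ for some section $v$ of $E$. Let $\kappa_i$ and $v_i$ be the components of $\kappa+d_hv$ and $v$ in the new splitting.

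Since $\partial\kappa_i=0$, Lemma \ref{ddbar} gives $\kappa_i=b_i+\partial w_i$ with $b_i$ closed. Put $b=\sum b_i$. The form $\Theta$ is a holomorphic section of $\bigotimes\det G_i^*$, so by Lemma \ref{leaf} it is parallel for the Chern connections as well as for $D$. Applying Stokes' formula first for $d_h$ and then for $\partial$, we get
\[
0\neq\int\Theta(\kappa^{2n})=\int\Theta\big((\kappa+d_hv)^{2n}\big)=\int\Theta(b^{2n})\,.
\]
By analyticity, $b\colon E\to\bigoplus G_i$ is invertible on a dense open set $U$.

We prove \eqref{bi}, together with $\kappa_i=b_i$ on $E_i$, by induction on $i$. By the inductive hypothesis, $(b_l)_{l<i}$ and $(\kappa_l)_{l<i}$ are triangular maps $E/E_i\to\bigoplus_{l<i}G_l$ with the same diagonal blocks. Over $U$ the first is onto, so both are invertible and $\ker\eta_i=E_i$. The form
\[
\psi=\db\kappa_i=-\sum_{0\leq l<i}\beta_{il}\wedge\kappa_l
\]
is $\db$-exact and $\partial$-closed, and it vanishes on $E_i$. If $i>0$, then \eqref{Stokes} and Lemma \ref{HR}(ii) give $\sum_l\beta_{il}(Y)\kappa_l(X)=0$ for all $Y\in E_i$ and $X\in E$. Therefore $\beta_{il}=0$ on $E_i$ for $0\leq l<i$. It follows that $\kappa_i=p_i+\db v_i$ on $E_i$.

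Next, $\db\partial w_i=\psi=0$ on $E_i$, so Lemma \ref{leaf} gives $\kappa_i=b_i$ on $E_i$. On $E_{i+1}$ we have $\partial\db v_i=\partial\kappa_i=0$, and the same lemma gives $b_i=\db v_i=0$ there. This completes the induction. Finally, $b$ is triangular, so its diagonal blocks are invertible over $U$.
\end{proof}

Now fix a flag as in condition 1. Write $L=L_h$ and $L'=L_{h'}$, where
\[
h'=s\,h+t\,jh\,,\qquad s,t\neq0\,.
\]
We show by descending induction on $i$ that $G_i$ has a $D$-parallel metric. Assume this for the $G_l$ with $l>i$, and put
\[
G=G_i\,,\quad V=E_i\,,\quad V'=E_{i+1}\,,\quad p=p_i\,.
\]
Let $2r$ be the rank of $G$ and $2q$ the corank of $V$. With $\nu$ as in Lemma \ref{leaf}, the form $\Pi=\nu\wedge\Omega^{n-q-r}$ is closed, and $\psi\wedge\Pi$ depends only on the restriction of $\psi$ to $V$. By induction $\det V'$ has a parallel positive section, and so does $\det E$. Lemma \ref{leaf} then gives a positive section $\epsilon$ of $\Lambda^{2r}G^*$ which is parallel along $V$.

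Let $k$ be the metric of Lemma \ref{HE} on $G$ for $h$, let $\nabla$ be its Chern connection, and let $a=d_{jh}-d^\nabla_{jh}$. Our aim is to show that $a=0$.

\medskip
Let $\mathcal P$ be the bundle of polynomials in $\xi,\bar\xi$ on the fibres of $G$, with the connection induced by $\nabla$. Averaging over the unit sphere of $k$ is a parallel map $\mathcal P\to\C$. Stokes' formula therefore gives the following principle:
\begin{equation}\label{principle}
\parbox{0.84\textwidth}{if a $\mathcal P$-valued $2n$-form is $d_{h'}$-exact, then each of its homogeneous components which is a non-negative multiple of $\Theta$ vanishes.}
\end{equation}
Give $G\otimes\mathcal P$ the connection which is $D$ on $G$ and $\nabla$ on $\mathcal P$. For $G$-valued $1$-forms write $\mu^j=j\circ\mu\circ j^{-1}$. The tautological section $\xi$ of $G\otimes\mathcal P$ satisfies
\[
d_h\xi=0\,,\quad d_{jh}\xi=a\xi\,,\quad d_{jh}(j\xi)=0\,,\quad d_h(j\xi)=-(a\xi)^j\,.
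\]
Consider
\begin{equation}\label{N}
N=a\xi+(a\xi)^j=d_{jh}\xi-d_h(j\xi)=d_{h'}\big(t^{-1}\xi-s^{-1}j\xi\big)\,.
\end{equation}
The second expression shows that $N$ is closed, and the first that $N(\xi)\colon E\to G$ commutes with $j$. Hence
\[
B=p+N\colon V\to G
\]
is closed on $V$ and commutes with $j$. Products below are taken in the tensor product of the algebras $\Lambda^*V^*$ and $\Lambda^*G$.

\begin{lem}\label{det}
The form $a$ vanishes on $V'$. For every $\xi$, the endomorphism of $G$ induced by $B(\xi)$ has determinant $1$.
\end{lem}
\begin{proof}
Using $g$, write $V=G\oplus V'$ orthogonally and $B=(B_1,B_2)$. Thus $B_1={\rm Id}$ and $B_2=0$ at $\xi=0$. Since $B$ commutes with $j$, the form $\epsilon(B^{2r})$ is a positive multiple of a product $\mu_1\wedge\mu_1^j\wedge\dots\wedge\mu_r\wedge\mu_r^j$ of its components. Therefore
\[
\epsilon(B^{2r})\wedge\Pi=f\,\det(B_1B_1^*+B_2B_2^*)^{1/2}\,\Theta\,,
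\]
where $f>0$ does not depend on $\xi$.

The left side is a non-negative polynomial in $\xi$. So its homogeneous component of highest degree, the maximum being taken over $M$, is non-negative. For $d>0$ the component of degree $d$ is a multiple of $\epsilon(p^{2r-d}\wedge N^d)\wedge\Pi$, which is $d_{h'}$-exact by \eqref{N}. By \eqref{principle} the polynomial has degree zero, that is,
\[
\det(B_1B_1^*+B_2B_2^*)=1\,.
\]
In particular $|\det B_1|\leq1$. A bounded polynomial is constant, so $\det B_1=1$, and the last equation then forces $B_2=0$. The part of $B_2$ which is complex linear in $\xi$ is the restriction of $a\xi$ to $V'$.
\end{proof}

From now on we regard $B$ as an automorphism of $G$. By Lemma \ref{det}, its inverse $B^{-1}$ is a polynomial in $\xi$.

\begin{lem}\label{degree}
The form $a$ vanishes on $V$.
\end{lem}
\begin{proof}
Apply Proposition \ref{harmonic} with $h'$ in place of $h$, and let $b'=p+d_{h'}v'$ be the resulting $G$-valued form on $V$. In this proof $\{\cdot,\cdot\}$ refers to the metric associated with $h'$. By \eqref{Leibniz} we have $d_{h'}\{\chi,b'\}=\{d_{h'}\chi,b'\}$ for every $\chi$. By \eqref{N},
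\[
b'=B+d_{h'}\ell\ \mbox{ on }V\,,\qquad \ell=v'-t^{-1}\xi+s^{-1}j\xi\,.
\]

For a $k$-unitary frame $(e_\alpha)$ of $G$ put
\[
\sigma=\sum_\alpha e_\alpha\wedge je_\alpha\,,\qquad \Lambda=\epsilon(B^{2r-2}\wedge\sigma)\,.
\]
Then $\sigma$ does not depend on the frame, and on $V$
\begin{equation}\label{key}
\{b',b'\}\wedge\Lambda-\{B,b'\}\wedge\Lambda-\{\ell,b'\}\wedge d_{h'}\Lambda=d_{h'}\big(\{\ell,b'\}\wedge\Lambda\big)\,.
\end{equation}
In the coordinates $\xi=\sum\xi_\alpha e_\alpha$ we have $\partial B/\partial\xi_\alpha=ae_\alpha$ and $\partial B/\partial\bar\xi_\alpha=(ae_\alpha)^j$. Computing in a frame which is $\nabla$-parallel at a given point, we find
\[
d_{h'}\sigma=\sum_\alpha\Big(t\,\frac{\partial B}{\partial\xi_\alpha}\wedge je_\alpha+s\,\frac{\partial B}{\partial\bar\xi_\alpha}\wedge e_\alpha\Big)\,.
\]
Since $B$ is closed, this gives
\begin{equation}\label{dLambda}
d_{h'}\Lambda=\frac1{2r-1}\sum_\alpha\Big(t\,\frac{\partial}{\partial\xi_\alpha}\epsilon(B^{2r-1}\wedge je_\alpha)+s\,\frac{\partial}{\partial\bar\xi_\alpha}\epsilon(B^{2r-1}\wedge e_\alpha)\Big)\,.
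\end{equation}

By \eqref{bi} and Lemma \ref{det}, the forms on the left of \eqref{key} descend to $G=V/V'$. Since $\det B=1$, for $1$-forms $\mu,\mu'$ on $G$ and $x,y\in G$ we have
\[
\begin{aligned}
\mu\wedge\epsilon(B^{2r-1}\wedge x)&=c_1\,\mu(B^{-1}x)\,\epsilon\,,\\
\mu\wedge\mu'\wedge\epsilon(B^{2r-2}\wedge x\wedge y)&=c_2\,(\mu\wedge\mu')(B^{-1}x,B^{-1}y)\,\epsilon\,,
\end{aligned}
\]
with non-zero real constants $c_1,c_2$. Let $\delta$ be the degree in $\xi$ of $b'B^{-1}$, maximized over $M$. Using that $B^{-1}$ commutes with $j$, we examine the three terms in \eqref{key}.
\begin{itemize}
\item The first equals $c_2\sum_\alpha\big(|b'B^{-1}e_\alpha|^2+|b'B^{-1}je_\alpha|^2\big)\,\epsilon$. Its component of degree $2\delta$ has a fixed sign and is not identically zero.
\item The second has degree at most $\delta$, because one factor $B^{-1}$ cancels against $B$.
\item The third has degree at most $\delta$. Indeed, by \eqref{dLambda} it is a sum of products of components of $\ell$, which have degree at most one, with conjugates of first $\xi$-derivatives of $b'B^{-1}$.
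\end{itemize}
If $\delta>0$, then $2\delta>\delta$, and wedging \eqref{key} with $\Pi$ contradicts \eqref{principle}. Hence $\delta=0$, which means $b'B^{-1}=b'$, or $b'N=0$ on $V$. Since $b'$ is invertible on a dense set, $N=0$ on $V$.
\end{proof}

If $i=0$, then $V=E$ and we have shown that $a=0$. For $i>0$ it remains to treat the directions transverse to $V$.

\begin{lem}\label{transverse}
The form $a$ vanishes identically.
\end{lem}
\begin{proof}
Let $b$ and $b'$ be the $G$-valued forms of Proposition \ref{harmonic} for $h$ and $h'$. By Lemma \ref{degree}, $p$ is $\nabla$-closed on $V$. Then \eqref{bi} and Lemma \ref{leaf} give $b=p$ on $V$. The roles of $h$ and $h'$ are symmetric, so $b'=p$ on $V$ as well.

Let $\mathcal J$ be the ideal generated by the $1$-forms vanishing on $V$. It satisfies $\mathcal J^{2q+1}=0$. The forms $a$ and $y=b-b'$ lie in $\mathcal J$, and $\eta_i\in\mathcal J^2$. Since $d^\nabla_{h'}b=0$, $d_{h'}b'=0$ and $d^\nabla_{h'}=d_{h'}-ta$, we have
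\[
\psi:=a\wedge b'=t^{-1}d^\nabla_{h'}y\,.
\]
Both $D$ and $\nabla$ are autodual, so $d_h^\nabla a=0$ and $d^\nabla_{jh}a=-a\wedge a$. Also $d^\nabla_{jh'}b'\in\mathcal J$, because $b'=p$ on $V$. Therefore $d^\nabla_{jh'}\psi\in\mathcal J^2$, and
\[
\{y,d^\nabla_{jh'}\psi\}\wedge\eta_i^{q-1}\in\mathcal J^{2q+1}=0\,,
\]
where the pairing now refers to $k$. By \eqref{Leibniz},
\[
\int\{\psi,\psi\}\wedge\eta_i^{q-1}\wedge\Omega^{n-q-1}=0\,.
\]
As $\psi=0$ on $V$, Lemma \ref{HR}(ii) gives $0=\psi(X,Y)=a(X)p(Y)$ for all $X\in E$ and $Y\in V$.
\end{proof}

Thus $D=\nabla$ on $G$, and $k(x,y)+\overline{k(jx,jy)}$ is a $D$-parallel hyperhermitian metric. This completes the induction. So condition 1 implies condition 3, with the same flag.

Theorem \ref{main1} is the case $m=1$. By Lemma \ref{HE} its first hypothesis implies the second, and a hyperhermitian metric which is parallel for the torsion-free connection $D$ is hyperk\"ahler.

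\medskip
We turn to the remaining implications of Theorem \ref{main2}. Assume condition 3. The quotients have unitary connections with zero mean curvature for every induced complex structure, so they are polystable \cite{LT95}. Moreover ${\rm Hol}(D)$ lies in a compact extension of a unipotent group. Hence conditions 1 and 2 hold.

Assume condition 2. By Moore's description of amenable linear groups \cite{Moo79}, the identity component $S$ of the real Zariski closure of ${\rm Hol}(D)$ is a compact extension of a solvable group. Pass to the finite cover with holonomy ${\rm Hol}(D)\cap S$, and take a maximal $S$-invariant flag of quaternionic subspaces. On each quotient the unipotent radical of $S$ acts trivially, and the split part of the centre of the reductive quotient acts by real scalars. Hence $S$ acts by similarities of a hyperhermitian metric. Each $G_i$ is therefore the tensor product of a real line bundle and a bundle with a unitary connection. Both factors are autodual, since their curvatures are the Hermitian and skew-Hermitian parts of the curvature of $G_i$. So $G_i$ is polystable for every induced complex structure, and condition 3 holds on the cover.

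Consequently, a normal subgroup of finite index in ${\rm Hol}(D)$ acts with bounded image on each of its composition factors. Every irreducible subquotient for ${\rm Hol}(D)$ is a direct sum of such factors, by Clifford's theorem. Thus ${\rm Hol}(D)$ acts on it with bounded image and preserves a hyperhermitian metric. This gives condition 3 on $M$. \qed

\begin{rmk}
Neither standing assumption can be dropped. The Hopf manifold $(\mathbb H^n\setminus\{0\})/(q\sim2q)$ is HKT and not hyperk\"ahler, although its tangent bundle is a direct sum of copies of a line bundle.

For the HKT assumption, take $A\in SL(2,\mathbb Z)$ with trace greater than $2$. Divide $\mathbb H\times(\R^2\otimes\mathbb H)$ by the integral translations of ${\rm Im}\,\mathbb H\times(\R^2\otimes\mathbb H)$ and by $(q,w)\mapsto(q+1,Aw)$. This compact hypercomplex manifold has cyclic holonomy in $SL(3,\mathbb H)$, so it satisfies condition 2. It does not satisfy condition 3.
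\end{rmk}

\section{Proof of Theorem \ref{main3}}
We use two known reductions, in the form recalled in \cite[Sections 1, 3 and 4]{GV26}. First, solutions of \eqref{CY} satisfy an a priori $C^0$ bound \cite{AV10}, and \eqref{CY} is solvable once $\tr_gg_\phi$ is also bounded a priori. Here $g_\phi$ is the metric of $\Omega+\partial\partial_J\phi$. Second, a solution of \eqref{flow} on a finite interval $[0,T)$ extends beyond $T$ if $\tr_{g_0}g_t$ stays bounded \cite[Proposition 5.2]{BGV24}, \cite[Theorem 1.4]{BS26}.

For $X\in TM$ let $\Delta_X=D^2_{X,X}+D^2_{IX,IX}+D^2_{JX,JX}+D^2_{KX,KX}$.

\begin{lem}\label{symm}
Every HKT metric $\gamma$ satisfies $(\Delta_X\gamma)(Y,Y)=(\Delta_Y\gamma)(X,X)$.
\end{lem}
\begin{proof}
Let $\Omega_\gamma$ be the HKT form. Write $D_x=D_{x\otimes h}$ and $D'_x=D_{x\otimes jh}$, and let products denote second covariant derivatives. The curvature $R(x,y)=D_xD'_y-D'_yD_x$ is symmetric in $x,y$ by autoduality. By the first Bianchi identity, $R(x,y)v$ is totally symmetric. Put
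\[
W(x,y,v,w)=\big((D_xD'_y-D_yD'_x)\Omega_\gamma\big)(v,w)\,.
\]
Since $\Omega_\gamma$ is closed, the cyclic sum of $W$ over $y,v,w$ equals, up to sign, that of $\Omega_\gamma(R(x,y)v,w)-\Omega_\gamma(R(x,y)w,v)$. This sum is zero. So $W$ has the symmetries of a Riemann tensor, and
\[
W(x,jx,v,jv)=W(v,jv,x,jx)\,.
\]
Finally, $D_xD'_{jx}-D_{jx}D'_x$ is a constant multiple of $\Delta_X$ for $X={\rm Re}(x\otimes h)$, because its curvature part $R(x,jx)-R(jx,x)$ vanishes.
\end{proof}

By Theorem \ref{main2} there is a parallel flag with parallel hyperhermitian metrics $k_i$ on its quotients. Choose a smooth quaternionic splitting, and put $k=\sum_i\epsilon^{2i}k_i$ for a number $0<\epsilon<1$. Then $D=D^0+\beta$, where $D^0$ preserves $k$ and the splitting, and $\beta$ strictly raises the index $i$. Thus $\beta$ and its first derivatives are $O(\epsilon)$ as endomorphisms of $(TM,k)$. If $Y\neq0$ is parallel along a $D$-geodesic with parameter $\tau$ and velocity $X$, it follows that
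\begin{equation}\label{small}
\Big|\frac{d}{d\tau}\log k(Y,Y)\Big|\leq C\epsilon|X|_g\,,\qquad\Big|\frac{d^2}{d\tau^2}\log k(Y,Y)\Big|\leq C\epsilon|X|_g^2\,,
\end{equation}
with $C$ independent of $\epsilon$.

Let $\phi$ solve \eqref{CY}, and set $\gamma=g_\phi$. For a universal positive multiple $u$ of $\phi$ we have $\gamma(X,X)=g(X,X)+\Delta_Xu$. Put
\[
\mathcal L=\tr_\gamma D^2\,,\qquad \rho=\tfrac14\tr_\gamma g\,,
\]
with real traces, so that $\mathcal Lu=n-\rho$. Compute $\det\gamma$ with respect to the parallel volume form. Lemma \ref{symm} and the concavity of $\log\det$ give
\begin{equation}\label{sub}
(\mathcal L\gamma)(Y,Y)=\tfrac14\tr_\gamma(\Delta_Y\gamma)\geq\tfrac14\Delta_Y\log\det\gamma\,.
\end{equation}
By \eqref{CY}, the right side depends only on $Y$ and on the data. Also $\det\gamma$ is bounded, since $|c|\leq\|F\|_{C^0}$.

Let $A=1+\|u\|_{C^0}$. On the non-zero vectors consider the test function
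\[
Q=\log\gamma(Y,Y)-\log k(Y,Y)-\tfrac12\log(A+u)\,.
\]
Let $Y\in T_{x_0}M$ be a maximum point with $k(Y,Y)=1$. Extend $Y$ by parallel transport along the geodesics from $x_0$. Write
\[
\lambda=\gamma(Y,Y)\,,\qquad \omega=\log k(Y,Y)\,,\qquad \chi=\tfrac12\log(A+u)\,.
\]
At $x_0$ we have $d\log\lambda=d\omega+d\chi$. By \eqref{small} and \eqref{sub},
\[
2|d\omega|^2_\gamma+\mathcal L\omega\leq C_1\epsilon\rho\,,\qquad\mathcal L\lambda\geq-C_\epsilon\,,\qquad\mathcal L\chi=\frac{n-\rho}{2(A+u)}-2|d\chi|^2_\gamma\,,
\]
where $C_1\geq1$ is independent of $\epsilon$. Therefore
\[
\begin{aligned}
0\geq\mathcal LQ&\geq-\frac{C_\epsilon}\lambda-2|d\omega|_\gamma^2-2|d\chi|_\gamma^2-\mathcal L\omega-\mathcal L\chi\\
&\geq-\frac{C_\epsilon}\lambda+\Big(\frac1{4A}-C_1\epsilon\Big)\rho-\frac n2\qquad\mbox{at }x_0\,.
\end{aligned}
\]
Choose $\epsilon=(8AC_1)^{-1}$. Then either $\lambda\leq1$ at $x_0$, or $\rho$ is bounded at $x_0$. In the second case the bound on $\det\gamma$ again bounds $\lambda$. Hence $Q$ is bounded above, and so is $\tr_gg_\phi$. This proves that \eqref{CY} is solvable.

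\medskip
For the flow, rescale time by a universal constant. The solution $\gamma=g_t$ then has the form
\[
\gamma(X,X)=g_0(X,X)+\Delta_Xu\,,\qquad\partial_tu=\tfrac14\log\det\gamma\,,\qquad u|_{t=0}=0\,.
\]
The function $\partial_tu$ solves $(\partial_t-\mathcal L)\partial_tu=0$, so it is bounded. Thus $\det\gamma$ is bounded, and $u$ is bounded on every finite interval $[0,T)$. Inequality \eqref{sub} now reads $((\mathcal L-\partial_t)\gamma)(Y,Y)\geq0$.

Take $g=g_0$ and $A=1+\sup_{M\times[0,T)}|u|$. For $T'<T$, repeat the computation with $\mathcal L-\partial_t$ at a maximum point of $Q$ over the times $[0,T']$. If the maximum occurs at a positive time, the only new term is $\partial_t\chi$, which is bounded. We obtain a bound on $\tr_{g_0}g_t$ independent of $T'$, so the flow extends beyond $T$. \qed

\end{document}
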